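\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\usepackage[capitalise,nameinlink]{cleveref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\calA}{\mathcal A}

\begin{document}

\title{A Third-Order Counterexample to the\\ Gaussian Completely Monotone Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every dimension \(d\ge50\), the third time derivative of the entropy along the heat flow can be positive. Equivalently, Fisher information need not be convex in time. This lowers the order at which the Gaussian completely monotone (GCM) conjecture is known to fail from five (Gu--Sellke '26) to three, the smallest order possible. At order four, \(d\ge26\) suffices. Both examples can be checked by hand. We also prove that the largest scale-invariant violation at order \(m\ge3\) grows like \(d^{(m+1)/2}\), and we identify all high-dimensional limits of the entropy power along the heat flow.
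\end{abstract}

\section{Introduction} \label{sec:intro}
Let \(\mu\) be a probability measure on \(\R^d\); all probability measures in this paper have finite second moment. Running the heat equation \(\partial_tg=\Delta g\) from \(\mu\) produces the densities
\[
   g_t=p_t*\mu,
   \qquad
   p_t(x)=(4\pi t)^{-d/2}e^{-\frac{|x|^2}{4t}}.
\]
Their entropy, Fisher information and normalized entropy power are
\[
   H_\mu(t)=\int_{\R^d} g_t\log g_t\dd x,
   \qquad
   I_\mu(t)=-H_\mu'(t),
   \qquad
   N_\mu(t)=\frac{e^{-2H_\mu(t)/d}}{4\pi e}.
\]
We say that \(\mu\) satisfies the Gaussian completely monotone (GCM) inequality of order \(m\) if
\begin{equation}\label{eq:GCM}
   (-1)^mH_\mu^{(m)}(t)\ge0\qquad\text{for all }t>0.
\end{equation}
The GCM conjecture of Cheng and Geng \cite{CG15} predicted \eqref{eq:GCM} for all \(\mu\) and all \(m\ge1\). It is a weak form of McKean's Gaussian optimality conjecture \cite{McK66}.

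Orders \(m\le2\) hold in all dimensions, because \(N_\mu\) is concave by Costa's theorem \cite{Cos85,Vil00}. Order three, which is the convexity of \(I_\mu\), holds for \(d\le4\) \cite{CG15,GYG22}, and order four holds for \(d=1\) \cite{CG15}. Log-concave measures satisfy \eqref{eq:GCM} for \(m\le5\) in all dimensions \cite{Wan24}.

Gu and Sellke \cite{GS26} disproved the conjecture with a computer-certified example for \(d=1\) and \(m=5\), and deduced that log-concave counterexamples exist. Zou, Fan, Gao and Wang then gave explicit log-concave counterexamples at all large orders \cite{ZFGW26b}. They also showed that \(I_\mu\) need not be \emph{log}-convex when \(d\ge2\), and observed that the best constant in \(I_\mu I_\mu''\ge c\,(I_\mu')^2\) as \(d\to\infty\) depends on whether \(I_\mu''\) can be negative \cite{ZFGW26a}. For \(d=2\) the best constant lies between \(0.92\) and \(0.95\) \cite{AH26}. To our knowledge, no failure of \eqref{eq:GCM} at order three or four was known in any dimension.

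Our main theorem shows that in high dimension, every order beyond those covered by Costa's theorem fails.

\begin{theorem}\label{thm:main}
For every \(d\ge50\) there are a compactly supported probability measure \(\mu\) on \(\R^d\) and a time \(t_0>0\) with
\[
   H_\mu^{(3)}(t_0)>0.
\]
The same \(\mu\) violates \eqref{eq:GCM} at every order \(m\ge3\). For every \(d\ge26\), some compactly supported probability measure on \(\R^d\) violates \eqref{eq:GCM} at every order \(m\ge4\).
\end{theorem}

The order three is optimal. We do not claim that the dimensions are: order three remains undecided for \(5\le d\le49\), and order four for \(2\le d\le25\).

Next we determine how large the violation can be. For comparison, Gaussian measures satisfy \(t^m|H_\mu^{(m)}(t)|\le(m-1)!\,d/2\).

\begin{theorem}\label{thm:size}
For each \(m\ge3\) there are constants \(c_m,C_m>0\) such that for all sufficiently large \(d\),
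\[
   c_m\,d^{(m+1)/2}
   \le
   \sup_{\mu,\ t>0}\ (-1)^{m+1}t^mH_\mu^{(m)}(t)
   \le
   C_m\,d^{(m+1)/2},
\]
where \(\mu\) ranges over probability measures on \(\R^d\).
\end{theorem}

Finally, as \(d\to\infty\), Costa's theorem and the trivial bound \(N_\mu(t)\ge t\) are the only constraints that remain.

\begin{theorem}\label{thm:profiles}
A function \(N:(0,\infty)\to(0,\infty)\) is the locally uniform limit of \(N_{\mu_d}\), for some probability measures \(\mu_d\) on \(\R^d\) with \(d\to\infty\), if and only if \(N\) is concave and \(N(t)\ge t\) for all \(t>0\).
\end{theorem}

In particular, \(I_\mu I_\mu''\ge c\,(I_\mu')^2\) cannot hold in all dimensions for any real \(c\), even a negative one; see the end of \cref{sec:profiles}.

The mechanism behind all three results is a first-order phase transition. In high dimension \(H_\mu/d\) can approach a function with a corner, and the third derivative of a smoothed corner takes both signs. Such transitions are well known in coding theory, where they appear as jumps in the mean-square estimation error of good codes \cite{PSS07,MGS10,BS13}. The piecewise linear case of \cref{thm:profiles} is essentially the analysis of superposition codes in \cite{MGS10,BS13}, which we reprove in the form needed here. The window of width \(d^{-1/2}\) used for \cref{thm:size} is the usual channel dispersion scale \cite{PPV10}. What we add is the application to \eqref{eq:GCM}, a matching upper bound, and an exactly solvable model in which the transition is already sharp enough at \(d=50\).

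\section{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}} \label{sec:main}

Write \(\eta(u)=u\log u\). The model is Lebesgue measure on \(\R^{2a}\) plus a single atom of mass \(M\). It has infinite mass, but the entropy of its heat evolution,
\[
   \Phi(t)=\int_{\R^{2a}}\eta\bigl(1+Mp_t(x)\bigr)\dd x,
\]
is finite. We take \(M=(4\pi)^ae^{y_0}\) and use two sets of parameters:
\begin{equation}\label{eq:params}
   (m,a,y_0)=\Bigl(3,\ 25,\ \frac{100}{3}\Bigr)
   \qquad\text{and}\qquad
   (m,a,y_0)=\Bigl(4,\ 13,\ \frac{65}{4}\Bigr).
\end{equation}

\begin{proposition}\label{prop:model}
For both choices in \eqref{eq:params}, \(\Phi\) is smooth on \((0,\infty)\) and \((-1)^m\Phi^{(m)}(1)<0\).
\end{proposition}

\begin{proof}
Put \(y=y_0-a\log t\) and \(r=|x|^2/(4t)\). Then \(Mp_t(x)=e^{y-r}\) and \((4\pi t)^a=Me^{-y}\), so polar coordinates give
\[
   \Phi(t)=M\Psi(y),
   \qquad
   \Psi(y)=e^{-y}\int_0^\infty\eta(1+e^{y-r})\frac{r^{a-1}}{(a-1)!}\dd r.
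\]
Define \(F_1(y)=\log(1+e^y)\) and \(F_{s+1}(y)=\int_{-\infty}^yF_s\). Since
\[
   \partial_y\bigl[e^{-y}\eta(1+e^{y-r})\bigr]=e^{-r}-e^{-y}F_1(y-r),
\]
dominated convergence and Cauchy's formula for repeated integrals yield
\[
   \Psi'(y)=1-U(y),\qquad U(y)=e^{-y}F_{a+1}(y).
\]
In particular \(\Phi\) is smooth. With \(D=\partial_y\) we have \(t\partial_t=-aD\), and hence
\[
   (-t)^m\Phi^{(m)}(t)=aM\bigl[(m-1)!-\calA U(y)\bigr],
   \qquad
   \calA=\prod_{i=1}^{m-1}(aD+i).
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
   \calA U(y_0)>(m-1)!.
\end{equation}

We evaluate \(U\) with the classical inversion formula for Fermi--Dirac integrals. For \(y\le0\) we have \(F_s(y)=\sum_{i\ge1}(-1)^{i-1}e^{iy}/i^s\). Let \(b_0=1\), and let \(b_k=2\sum_{i\ge1}(-1)^{i-1}i^{-2k}\) for \(k\ge1\). Then
\[
   F_s(y)+(-1)^sF_s(-y)=\sum_{0\le k\le s/2}b_k\frac{y^{s-2k}}{(s-2k)!}.
\]
Indeed, this is clear for \(s=1\), and each further case follows by integrating the previous one and comparing values at \(y=0\). From now on \(s=a+1\), which is even in both cases. Writing \(q_j(y)=e^{-y}y^j/j!\), we get for \(y>0\)
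\[
   U(y)=\sum_{k=0}^{s/2}b_kq_{s-2k}(y)-E(y),
   \qquad
   E(y)=\sum_{i\ge1}\frac{(-1)^{i-1}e^{-(i+1)y}}{i^{s}}.
\]
The operator \(\calA\) multiplies the \(i\)th term of \(E\) by a number of absolute value at most \((2ai)^{m-1}\). So in both cases
\[
   |\calA E(y_0)|\le2(2a)^{m-1}e^{-2y_0}<10^{-9}.
\]
Define the rational numbers
\[
   w_k=\frac{\calA q_{s-2k}(y_0)}{q_{s-2k}(y_0)},
   \qquad
   r_k=\frac{q_{s-2k}(y_0)}{q_s(y_0)}=\frac{s(s-1)\cdots(s-2k+1)}{y_0^{2k}}.
\]
We have shown that
\begin{equation}\label{eq:finite}
   \calA U(y_0)\ge q_s(y_0)\sum_{k=0}^{s/2}b_kr_kw_k-10^{-9}.
\end{equation}

It remains to estimate this finite sum. The \(w_k\) are computed from
\[
   \frac{Dq_j}{q_j}=-\frac{\delta}{y},
   \qquad
   \frac{D^2q_j}{q_j}=\frac{\delta^2-j}{y^2},
   \qquad
   \frac{D^3q_j}{q_j}=\frac{-\delta^3+3j\delta+2j}{y^3},
   \qquad \delta=y-j.
\]
For the \(b_k\) we use \(b_1=\pi^2/6\), \(b_2=7\pi^4/360\) and \(2(1-4^{-k})<b_k<2\) for \(k\ge1\). Stirling's bound gives
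\begin{equation}\label{eq:stirling}
   \log q_s(y_0)\ge s\log\frac{y_0}{s}-(y_0-s)-\frac12\log(2\pi s)-\frac1{12s}.
\end{equation}

Consider first \(m=3\). Here \(s=26\) and \(a/y_0=3/4\). With \(j=26-2k\) and \(\delta=y_0-j\),
\[
   w_k=\frac9{16}(\delta^2-j)-\frac94\delta+2=\frac{18k^2+105k+9}{8}.
\]
All terms of the sum in \eqref{eq:finite} are thus positive, and we keep only the first seven. In the table, \(w_k\) is exact and all other entries are lower bounds.
\[
\begin{array}{c|rrrrrrr}
k & 0&1&2&3&4&5&6\\
\hline
w_k & 1.125&16.5&36.375&60.75&89.625&123&160.875\\
r_k & 1&0.585&0.2906&0.1208&0.0413&0.0113&0.0024\\
b_k & 1&1.64&1.89&1.96&1.99&1.99&1.99\\
\hline
b_kr_kw_k & 1.12&15.83&19.97&14.38&7.36&2.76&0.76
\end{array}
\]
The last row sums to \(62.18\). The right side of \eqref{eq:stirling} is \(-3.424\ldots\), so \(q_{26}(y_0)>e^{-3.43}>0.0323\). Therefore
\[
   \calA U(y_0)>0.0323\cdot62.18-10^{-9}>2.008>2!.
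\]

Now consider \(m=4\). Here \(s=14\) and \(a/y_0=4/5\). With \(j=14-2k\) and \(\delta=y_0-j\),
\[
   w_k=\frac{64}{125}(-\delta^3+3j\delta+2j)+\frac{96}{25}(\delta^2-j)-\frac{44}{5}\delta+6.
\]
The next table lists all eight terms. The entries for \(r_k\) and \(b_k\) are lower bounds where \(w_k>0\) and upper bounds where \(w_k<0\), so the last row again consists of lower bounds.
\[
\begin{array}{c|rrrrrrrr}
k & 0&1&2&3&4&5&6&7\\
\hline
w_k & 8.768&43.2&43.84&-13.888&-154.56&-402.752&-783.04&-1320\\
r_k & 1&0.689&0.344&0.118&0.025&0.0029&0.00013&10^{-6}\\
b_k & 1&1.64&1.89&2&2&2&2&2\\
\hline
b_kr_kw_k & 8.76&48.81&28.50&-3.28&-7.73&-2.34&-0.21&-0.01
\end{array}
\]
The last row sums to \(72.5\). The right side of \eqref{eq:stirling} is \(-2.407\ldots\), so \(q_{14}(y_0)>e^{-2.41}>0.089\). Therefore
\[
   \calA U(y_0)>0.089\cdot72.5-10^{-9}>6.4>3!.
\]
This proves \eqref{eq:goal} in both cases.
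\end{proof}

To obtain a probability measure, we repeat the atom periodically and then truncate. A similar passage from periodic to Euclidean examples, with a Gaussian envelope, is used in \cite{ZFGW26a}. For \(d\ge2a\), \(L\ge1\) and an integer \(R\ge1\), set
\[
   \nu_L=\Bigl(\Leb_{2a}+M\sum_{k\in\Z^{2a}}\delta_{Lk}\Bigr)\otimes\Leb_{d-2a},
   \qquad
   B_R=\bigl[-(R+\tfrac12)L,\ (R+\tfrac12)L\bigr)^d,
\]
and define
\begin{equation}\label{eq:measure}
   \mu_{L,R}=\frac{\nu_L|_{B_R}}{Z_{L,R}},
   \qquad
   Z_{L,R}=\nu_L(B_R)=(2R+1)^dL^{d-2a}(L^{2a}+M).
\end{equation}

\begin{lemma}[Truncation]\label{lem:truncation}
For every \(t>0\),
\[
   \lim_{L\to\infty}\ \lim_{R\to\infty}\ (L^{2a}+M)\bigl(H_{\mu_{L,R}}(t)+\log Z_{L,R}\bigr)=\Phi(t).
\]
\end{lemma}

\begin{proof}
The function \(p_t*\nu_L\) depends only on the first \(2a\) coordinates, as a function of which it equals
\[
   f_L(x)=1+M\sum_{k\in\Z^{2a}}p_t(x-Lk).
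\]
Let \(Q_L=[-L/2,L/2)^{2a}\) and \(\Phi_L(t)=\int_{Q_L}\eta(f_L)\).

First fix \(L\), and let \(u_R=p_t*(\nu_L|_{B_R})\). Then
\[
   H_{\mu_{L,R}}(t)+\log Z_{L,R}=Z_{L,R}^{-1}\int_{\R^d}\eta(u_R).
\]
Since \(\nu_L\) is periodic and locally finite, there are \(c,C>0\) such that
\[
   p_t*(\nu_L|_S)(x)\le Ce^{-c\operatorname{dist}(x,S)^2}
\]
for all Borel sets \(S\) and all \(x\). Taking \(S=B_R^c\) shows that \(\eta(u_R)-\eta(p_t*\nu_L)\to0\) uniformly on the points of \(B_R\) at distance at least \(\sqrt R\) from its boundary. The rest of \(B_R\) has volume \(o(R^d)\), and both integrands are bounded there. Taking \(S=B_R\) and using \(|\eta(u_R)|\le C'\sqrt{u_R}\) shows that \(B_R^c\) contributes \(O(R^{d-1})\). Thus
\[
   \int_{\R^d}\eta(u_R)=(2R+1)^dL^{d-2a}\Phi_L(t)+o(R^d),
\]
and the inner limit equals \(\Phi_L(t)\).

Next, \(1\le1+Mp_t\le f_L\le C''\) with \(C''\) independent of \(L\ge1\), and \(\eta\) is Lipschitz on \([1,C'']\). Moreover
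\[
   \int_{Q_L}(f_L-1-Mp_t)=M\int_{Q_L^c}p_t.
\]
Hence \(|\Phi_L(t)-\Phi(t)|\) is at most a constant times \(\int_{Q_L^c}p_t\), which tends to \(0\).
\end{proof}

We also need an a priori bound, which doubles as the upper bound in \cref{thm:size}.

\begin{lemma}[Derivative bound]\label{lem:bound}
For every probability measure \(\mu\) on \(\R^d\), the function \(H_\mu\) is smooth on \((0,\infty)\), and
\[
   |H_\mu^{(m)}(t)|\le C_m\,d^{(m+1)/2}\,t^{-m},\qquad m\ge1,
\]
where \(C_m\) depends only on \(m\).
\end{lemma}

\begin{proof}
Let \(Y=X+\sqrt{2t}\,G\), where \(X\sim\mu\) and \(G\) is an independent standard Gaussian vector, so that \(Y\) has density \(g_t\). For \(j\ge1\), define the polynomial \(\ell_j\) of degree \(2j\) by
\[
   \partial_t^jp_t(x)=t^{-j}\ell_j\bigl(x/\sqrt{2t}\bigr)p_t(x).
\]
Then \(\E\ell_j(G)=0\). Applying \(\partial_u^j\partial_v^j\) at \(u=v=1\) to the identity
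\(
   \int p_up_v/p_1=\bigl(1-(u-1)(v-1)\bigr)^{-d/2}
\)
gives
\[
   \E\ell_j(G)^2=j!\prod_{i=0}^{j-1}\Bigl(\frac d2+i\Bigr).
\]
By Gaussian hypercontractivity \cite[Chapter 5]{Jan97}, every polynomial \(\ell\) of degree \(2j\) satisfies \(\|\ell(G)\|_q\le(q-1)^j\|\ell(G)\|_2\) for \(q\ge2\). As in \cite{GS26}, put \(K_j=\partial_t^jg_t/g_t\). Then \(K_j(Y)=t^{-j}\E[\ell_j(G)\mid Y]\), so
\[
   \|K_j(Y)\|_q\le C_{j,q}\,d^{j/2}t^{-j}.
\]
By induction on \(m\),
\begin{equation}\label{eq:expansion}
   \partial_t^m\eta(g_t)=g_t\,(K_m\log g_t+V_m),
\end{equation}
where \(V_m\) is a universal linear combination of products \(K_{j_1}\cdots K_{j_r}\) with \(j_1+\dots+j_r=m\). H\"older's inequality gives \(\E|V_m(Y)|\le C_m'd^{m/2}t^{-m}\).

The quantity \(\int g_t\log^2g_t\) is locally bounded in \(t\). Indeed, \(g_t\le(4\pi t)^{-d/2}\), so where \(g_t\ge(1+|x|)^{-2d-2}\) we have \(|\log g_t|\le C(1+|x|)\), and \(Y\) has finite second moment. Elsewhere \(g_t\log^2g_t\le C\sqrt{g_t}\le C(1+|x|)^{-d-1}\). It follows that \(\eta(g_t)\) and each derivative \eqref{eq:expansion} are bounded in \(L^1(\R^d)\), locally uniformly in \(t\). By Fubini's theorem, \(H_\mu\) is smooth and
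\[
   H_\mu^{(m)}(t)=t^{-m}\E\bigl[\ell_m(G)\log g_t(Y)\bigr]+\E V_m(Y).
\]
Since \(\ell_m(G)\) is centered and independent of \(X\), we may subtract \(\E[\log g_t(Y)\mid X]\) from \(\log g_t(Y)\) in the first term. Cauchy--Schwarz and the Gaussian Poincar\'e inequality, applied conditionally on \(X\), then give
\[
   \bigl|\E[\ell_m(G)\log g_t(Y)]\bigr|
   \le\|\ell_m(G)\|_2\,\Bigl(2t\,\E|\nabla\log g_t(Y)|^2\Bigr)^{1/2}
   \le\|\ell_m(G)\|_2\sqrt d.
\]
The last step uses \(\sqrt{2t}\,\nabla\log g_t(Y)=-\E[G\mid Y]\).
\end{proof}

For \(h>0\), write
\[
   \Delta_h^mF(t)=\sum_{i=0}^m(-1)^{m-i}\binom miF(t+ih).
\]
If \(F\) is smooth, then by the mean value theorem
\begin{equation}\label{eq:mvt}
   \Delta_h^mF(t)=h^mF^{(m)}(\xi)\qquad\text{for some }\xi\in[t,t+mh].
\end{equation}

\begin{proof}[Proof of \cref{thm:main}]
Take either choice in \eqref{eq:params}, and let \(d\ge2a\). By \cref{prop:model} and \eqref{eq:mvt}, there is \(h>0\) with \((-1)^m\Delta_h^m\Phi(1)<0\). This difference involves finitely many times and annihilates constants. So \cref{lem:truncation} shows that for \(L\) large, and then \(R\) large, the measure \(\mu=\mu_{L,R}\) in \eqref{eq:measure} satisfies \((-1)^m\Delta_h^mH_\mu(1)<0\). By \eqref{eq:mvt}, \((-1)^mH_\mu^{(m)}(t_0)<0\) for some \(t_0\).

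Finally, a failure at one order forces a failure at the next. Indeed, if \(\mu\) satisfies \eqref{eq:GCM} at order \(k+1\), then \((-1)^kH_\mu^{(k)}\) is nonincreasing. It tends to \(0\) at infinity by \cref{lem:bound}, so it is nonnegative.
\end{proof}

\section{Proof of \texorpdfstring{\cref{thm:size}}{Theorem 2}} \label{sec:size}

For the lower bound we replace the flat background by a random code. We describe the superposition ensemble of \cite{MGS10,BS13} with any number of levels, since \cref{sec:profiles} needs this generality.

Fix \(0=\sigma_0<\sigma_1<\dots<\sigma_n\) and positive integers \(M_1,\dots,M_n\). An index is a tuple \(i=(i_1,\dots,i_n)\) with \(1\le i_k\le M_k\). For each \(k\) and each suffix \((i_k,\dots,i_n)\), draw an independent vector \(\xi_{i_k,\dots,i_n}\in\R^d\) with density \(p_{\sigma_k-\sigma_{k-1}}\). For \(0\le k\le n\), put
\[
   S_k(i)=\sum_{l>k}\xi_{i_l,\dots,i_n},
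   \qquad
   W_k=\prod_{l>k}M_l,
\]
so that \(S_n=0\) and \(W_n=1\). Define the random measure
\[
   \mu=\frac1{W_0}\sum_i\delta_{S_0(i)}.
\]
Let \(J\) be a uniform index and \(G\) a standard Gaussian vector, independent of each other and of the \(\xi\)'s. Set \(Y=S_0(J)+\sqrt{2t}\,G\). Given the \(\xi\)'s, \(Y\) has density \(g_t=p_t*\mu\), so
\[
   H_\mu(t)=\E[\log g_t(Y)\mid\xi].
\]
We compare \(\log g_t(Y)\) with
\[
   A=\max_{0\le k\le n}A_k,
   \qquad
   A_k=\log p_{t+\sigma_k}\bigl(Y-S_k(J)\bigr)-\log W_k.
\]

\begin{lemma}[Entropy of a random code]\label{lem:code}
For every \(t>0\), we have \(\E|\log g_t(Y)-A|\le2(n+1)\).
\end{lemma}

\begin{proof}
Condition on \(J\), on \(G\), and on the \(n\) vectors whose sum is \(S_0(J)\). These determine \(Y\) and all the \(A_k\). Say that an index \(i\) has type \(k\) if \(k\) is the largest position with \(i_k\ne J_k\), and type \(0\) if \(i=J\). For \(i\) of type \(k\), the vector \(S_0(i)-S_k(J)\) is conditionally a centered Gaussian with covariance \(2\sigma_k\) times the identity. So \(p_t(Y-S_0(i))\) has conditional mean \(p_{t+\sigma_k}(Y-S_k(J))\). There are at most \(W_0/W_k\) indices of type \(k\). Hence the conditional mean of \(g_t(Y)\) is at most \(\sum_ke^{A_k}\), which gives
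\[
   \E\bigl[g_t(Y)e^{-A}\bigr]\le n+1.
\]
Conversely, \(e^{A_k}\le f_k(Y)\), where
\[
   f_k(x)=\frac1{W_k}\sum_{i_{k+1},\dots,i_n}p_{t+\sigma_k}\bigl(x-S_k(i)\bigr)
\]
is a probability density determined by the \(\xi\)'s. Since \(\E[f_k(Y)/g_t(Y)\mid\xi]=1\), we get
\[
   \E\bigl[e^A/g_t(Y)\bigr]\le n+1.
\]
Add the two bounds and use \(|u|\le e^u+e^{-u}\).
\end{proof}

\begin{proof}[Proof of \cref{thm:size}]
The upper bound is \cref{lem:bound}. For the lower bound, take \(n=1\), \(\sigma_1=1\) and \(M_1=\lceil2^{d/2}\rceil\). By \cref{lem:code},
\begin{equation}\label{eq:onelevel}
   \E H_\mu(t)=-\frac d2\log\bigl(4\pi e(1+t)\bigr)+\E(A_0-A_1)_++O(1).
\end{equation}
The vector \(G'=Y/\sqrt{2(1+t)}\) is standard Gaussian, and
\[
   A_0-A_1=\frac d2\log\frac{1+t}{t}-\log M_1+\frac{|G'|^2-|G|^2}{2}.
\]
The pairs \((G_i,G_i')\) are independent, with correlation \(\sqrt{t/(1+t)}\). Factoring the difference of squares shows that the last term has the law of \((1+t)^{-1/2}\langle G_{(1)},G_{(2)}\rangle\), where \(G_{(1)},G_{(2)}\) are independent standard Gaussian vectors.

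Put \(\varepsilon=\sqrt{8/d}\) and \(t=1+\varepsilon s\), with \(s\in\R\) fixed. Then
\[
   \frac d2\log\frac{1+t}{t}-\log M_1=-s\sqrt{d/2}+O(1).
\]
By the central limit theorem, \((A_0-A_1)/\sqrt{d/2}\) converges in law to \(Z-s\), where \(Z\) is a standard normal variable. Its second moments are bounded, so
\[
   \E(A_0-A_1)_+=\sqrt{d/2}\,\bigl(\psi(s)+o(1)\bigr),
   \qquad
   \psi(s)=\E(Z-s)_+.
\]
Now \(\psi''\) is the standard normal density. For \(m\ge3\), the function \(\psi^{(m)}\) is therefore nonzero with integral zero, and it takes both signs. Choose \(s\) and \(h>0\), depending only on \(m\), such that
\[
   \gamma=(-1)^{m+1}\Delta_h^m\psi(s)>0.
\]
Apply \(\Delta^m_{\varepsilon h}\) to \eqref{eq:onelevel} at \(t=1+\varepsilon s\). The logarithmic term contributes \(O(d\varepsilon^m)=o(\sqrt d)\), so
\[
   \E\bigl[(-1)^{m+1}\Delta_{\varepsilon h}^mH_\mu(1+\varepsilon s)\bigr]=\bigl(\gamma+o(1)\bigr)\sqrt{d/2}.
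\]
Some realization of \(\mu\) attains at least this mean. For that realization, \eqref{eq:mvt} gives a time \(t_0=1+O(d^{-1/2})\) with
\[
   (-1)^{m+1}H_\mu^{(m)}(t_0)\ge\bigl(\gamma+o(1)\bigr)\,h^{-m}(d/8)^{m/2}\sqrt{d/2}.
   \qedhere
\]
\end{proof}

\section{Proof of \texorpdfstring{\cref{thm:profiles}}{Theorem 3}} \label{sec:profiles}

We now use several levels, one for each corner of a piecewise linear approximation to \(N\).

\begin{proof}[Proof of \cref{thm:profiles}]
Each \(N_\mu\) is concave by Costa's theorem \cite{Cos85,Vil00}. Convexity of \(\eta\) gives \(H_\mu(t)\le\int\eta(p_t)\), that is, \(N_\mu(t)\ge t\). Both properties pass to limits, so the conditions are necessary.

For sufficiency, suppose first that
\begin{equation}\label{eq:pl}
   N(t)=\min_{0\le k\le n}\lambda_k(t+\sigma_k),
   \qquad
   \lambda_0>\dots>\lambda_n=1,
   \qquad
   0=\sigma_0<\dots<\sigma_n.
\end{equation}
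Use the ensemble of \cref{sec:size} with \(M_k=\lceil(\lambda_{k-1}/\lambda_k)^{d/2}\rceil\), so that \(\log W_k=\frac d2\log\lambda_k+O(1)\). The vector \(Y-S_k(J)\) has density \(p_{t+\sigma_k}\), and a \(\chi^2_d\) variable has variance \(2d\). Hence
\[
   \E\Bigl|A_k+\frac d2\log\bigl(4\pi e\lambda_k(t+\sigma_k)\bigr)\Bigr|=O(\sqrt d).
\]
Taking the maximum over \(k\) and applying \cref{lem:code}, we obtain
\[
   \E\Bigl|H_\mu(t)+\frac d2\log\bigl(4\pi eN(t)\bigr)\Bigr|=O(\sqrt d).
\]
Thus \(N_\mu(t)\to N(t)\) in probability for each \(t>0\). By a diagonal argument, we can choose realizations \(\mu_d\) for which convergence holds at all positive rational \(t\). Since the functions \(N_{\mu_d}\) are concave, the convergence is locally uniform.

Now let \(N\) be any concave function with \(N(t)\ge t\). Its supporting lines have slope at least \(1\) and nonnegative intercept. So on a given compact interval, \(N\) is uniformly approximated by the minimum of finitely many lines \(\lambda(t+\sigma)\) with \(\lambda>1\) and \(\sigma>0\). Add the lines \(\lambda_0t\) and \(t+\sigma_*\), with \(\lambda_0\) and \(\sigma_*\) larger than all the other parameters and so large that the minimum on this interval is unchanged. Then successively discard any line for which another remaining line has both parameters \(\lambda,\sigma\) no larger. The result has the form \eqref{eq:pl}. A second diagonal argument completes the proof.
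\end{proof}

To justify the claim made after \cref{thm:profiles}, take \(N(t)=\min(2t,1+t)\). The functions \(H_{\mu_d}/d\) are convex, so their derivatives converge wherever the limit is differentiable. Thus \(I_{\mu_d}(t)/d\) tends to \(1/(2t)\) for \(t<1\) and to \(1/(2+2t)\) for \(t>1\). If \(I_\mu I_\mu''\ge c\,(I_\mu')^2\) held in all dimensions, then \((I_{\mu_d}/d)^\alpha\) would be convex for any \(\alpha>\max(0,1-c)\). This is impossible, because a limit of convex functions cannot jump at \(t=1\).

\end{document}
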